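\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Duality for general positive multilinear operators]{Duality and Factorisation for General Positive Multilinear Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

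\begin{abstract}
Carbery, H\"anninen and Valdimarsson showed that a norm inequality for a geometric mean of positive linear operators is equivalent to a factorisation statement, and that the equivalence can fail for a general positive $d$-linear operator. We characterise the operators for which it holds up to a constant, uniformly under restriction. The only obstruction is the presence of large, nearly diagonal blocks in the bilinear operators obtained by freezing all but two arguments. If $r\geq 1$ is the \emph{width} which measures these bilinear operators, the constant lost is at most $\min\{1+2(d-1)(r-1),\,d\,r^{1-1/d}\}$. This is optimal within an absolute factor for all $d$ and $r$, and it equals $1$ for products of linear operators. We find the best constant exactly for kernels of given rank and for determinant kernels, such as those of the affine-invariant multilinear Kakeya and multijoints inequalities. For determinant kernels it is $d/(d!)^{1/d}<e$.
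\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to determine how far the multilinear duality principle of \cite{CHV1} extends beyond products of linear operators.

Throughout, $(X,\mu)$ is a $\sigma$-finite measure space and $\cM(X)$ is the space of real measurable functions on it, modulo null sets. We let $\cX$ be a K\"othe space on $X$ with K\"othe dual $\cX'$; for example $\cX=L^q$ and $\cX'=L^{q'}$, with $1\leq q\leq\infty$. The spaces $\cY_1,\dots,\cY_d$ are normed lattices, and $f=(f_1,\dots,f_d)$ denotes a tuple of \emph{nonnegative} elements $f_j\in\cY_j$. Tuples are added and compared coordinatewise.

\subsection{Products of linear operators}\label{products}
Let $T_j:\cY_j\to\cM(X)$ be positive linear operators which saturate $X$. This means that there is no set of positive measure on which all the functions in the range of $T_j$ vanish. Let $\alpha_j>0$ have sum $1$. The main result of \cite{CHV1}, Theorem~2.2 there, says that if
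\[
\Big\|\prod_j (T_jf_j)^{\alpha_j}\Big\|_{\cX}\leq A\prod_j\|f_j\|^{\alpha_j}
\]
for all $f$, then for each nonnegative $G\in\cX'$ there are measurable $g_j\geq0$ with
\begin{equation}\label{old}
G\leq\prod_j g_j^{\alpha_j}\quad\text{a.e.},\qquad \int g_j\,T_jf_j\dd\mu\leq A\|G\|_{\cX'}\|f_j\|.
\end{equation}
A variational proof is given in \cite{CHV3}, and non-positive linear operators are treated in \cite{CHV2}.

\subsection{General multilinear operators}
Now let $T:\cY_1\times\dots\times\cY_d\to\cM(X)$ be any positive $d$-linear operator, and consider the inequality
\begin{equation}\label{ineq}
\|T(f)^{1/d}\|_{\cX}\leq A\prod_j\|f_j\|^{1/d}\qquad\text{for all }f.
\end{equation}
We use the formulation of factorisation given by Carbery and Tang \cite{CT}. We say that $T$ \textbf{factorises with constant} $A'$ if for every nonnegative $G\in\cX'$ there are positive linear operators $S_j:\cY_j\to L^1(X)$ such that
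\begin{equation}\label{fact}
G^d\,T(f)\leq\prod_j S_jf_j\quad\text{a.e., for each }f,\qquad \|S_j\|\leq A'\|G\|_{\cX'}.
\end{equation}
When $\cX'$ is norming, H\"older's inequality shows that this implies \eqref{ineq} with $A=A'$. This is how Bourgain and Guth \cite{BG} prove the affine-invariant multilinear Kakeya inequality.

The converse is considered in \cite[Section~8]{CHV1}, where it is shown to fail in general. Section~11 of that paper raises the question for the Kakeya kernel. The closest subsequent work is \cite{CT}, which obtains the converse, with $A'=CA$, under a structural hypothesis: for each $f$ in a dense subspace, $T$ is to be dominated by a product of positive linear operators whose value at $f$ is at most $C^dT(f)$. This is proved there for finite sets, and the general case is announced. A diagonal variant of the hypothesis is verified for the multijoints kernel, with a constant depending on $d$; see also \cite{Tang}. It is left open in \cite{CT} to what extent such hypotheses are necessary.

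\subsection{The main theorem}
A \textbf{restriction} of $T$ is an operator $h\mapsto\chi_E\,T(R_1h_1,\dots,R_dh_d)$, where $E\subseteq X$ is measurable and each $R_j$ is a positive linear map from a normed lattice into $\cY_j$. Thus we may change the norms, pass to a subfamily of tubes, or discard part of $X$. We say that $T$ satisfies \textbf{duality with loss} $C$ if, for every restriction of $T$ and every $\cX$, inequality \eqref{ineq} implies factorisation with constant $CA$.

\begin{definition}
(i) $\Lambda(T)$ is the least $\Lambda\in[1,\infty]$ such that, for all finite families of tuples $f^k$,
\begin{equation}\label{Lambda}
\sum_k T(f^k)^{1/d}\leq\Lambda\, T\Big(\sum_k f^k\Big)^{1/d}\quad\text{a.e.}
\end{equation}

(ii) A \textbf{section} of $T$ is a bilinear operator $B$ obtained by fixing nonnegative values for $d-2$ of the arguments. The \textbf{width} $r(T)$ is the supremum of $\Lambda(B)^2$ over all sections $B$.

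(iii) $T$ has a \textbf{diagonal block} of size $n$ if there are a section $B$ and nonnegative $u_1,\dots,u_n$, $v_1,\dots,v_n$ such that, on a set of positive measure,
\[
\sum_{l\neq k}B(u_k,v_l)<\tfrac12 B(u_k,v_k)\qquad(1\leq k\leq n).
\]
We let $b(T)$ be the supremum of the sizes of such blocks, with $b(0)=1$.
\end{definition}

A product of positive linear operators has $\Lambda=r=1$, by H\"older's inequality. Put
\[
L(d,r)=\min\big\{1+2(d-1)(r-1),\ d\,r^{1-1/d}\big\}.
\]

\begin{thm}\label{main}
Let $d\geq2$ and let $T$ be a nonzero positive $d$-linear operator. Then $T$ satisfies duality with some finite loss if and only if its diagonal blocks have bounded size. More precisely:
\begin{enumerate}
\item[(a)] the least loss with which $T$ satisfies duality is exactly $\Lambda(T)$;
\item[(b)] $r(T)^{1/d}\leq\Lambda(T)\leq L(d,r(T))$;
\item[(c)] $\frac23\, b(T)\leq r(T)\leq 8\,b(T)$.
\end{enumerate}
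Moreover, for every $d\geq2$ and $1\leq r<\infty$ there is an operator of width at most $r$ with $\Lambda\geq L(d,r)/20$.
\end{thm}

In particular, \eqref{ineq} always implies \eqref{fact} with $A'=L(d,r(T))A$. The principal assertion is the upper bound in (b), which reduces a $d$-linear problem to a bilinear one. A version with weights $\alpha_j$, which contains \eqref{old} with the same constant, is Theorem~\ref{weighted} below.

We do not determine the best function $L(d,r)$ exactly when $d\geq3$ and $r>1$. Note also that the necessity in Theorem~\ref{main} concerns all restrictions at once: an operator of infinite width may still factorise for one particular choice of norms. For fixed norms, a necessary and sufficient condition is given by Theorem~\ref{envelope}.

\subsection{Examples}\label{examples}
Let $Y_j$ be sets, let $\cY_j$ consist of the finitely supported functions on $Y_j$ with any lattice norm, and let
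\[
T(f)(x)=\sum_{y}K(x,y_1,\dots,y_d)f_1(y_1)\cdots f_d(y_d),
\]
where $K\geq0$ is measurable in $x$. With $g_j(\cdot,y_j)=S_j\delta_{y_j}$, the first part of \eqref{fact} reads $G(x)^dK(x,y)\leq\prod_jg_j(x,y_j)$.

Convolution on $\mathbb Z$ has arbitrarily large diagonal blocks: take $x=0$, $u_k=\delta_k$ and $v_l=\delta_{-l}$. So does the kernel $\chi_{\{y_1\leq y_2\}}$: take $u_k=\delta_k$ and $v_l=4^{-l}\delta_l$. Duality therefore fails for both. For two classes which arise in geometric inequalities it holds, and we find the best loss.

\begin{thm}\label{rank}
Let $K=|\Phi|$, where $\Phi$ takes values in a field with an absolute value $|\cdot|$. Suppose that, for each $x$ and $2\leq j\leq d$, the functions $y_j\mapsto\Phi(x,y)$ obtained by fixing the other variables span a space of dimension at most $N_j$, where $N_j\geq1$. Then $T$ satisfies duality with loss $(N_2\cdots N_d)^{1/d}$. This is best possible for this class.
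\end{thm}

\begin{thm}\label{det}
Let $K(x,y)=|\det(v_1(x,y_1),\dots,v_d(x,y_d))|$. Here either the $v_j$ take values in $\R^d$ and $|\cdot|$ is the usual absolute value, or they take values in $\mathbb F^d$ for an arbitrary field $\mathbb F$ and $|a|=1$ for $a\neq0$. Then $T$ satisfies duality with loss $d/(d!)^{1/d}<e$. This is best possible for each of these classes.
\end{thm}

The sharpness assertions in all three theorems remain valid if the norms are prescribed to be those of $L^{p_j}$ and $L^q$, for any $1\leq p_j\leq\infty$ and $1\leq q\leq d$; see Proposition~\ref{lebesgue}.

\subsection{Structure of the paper}
Part~1 contains the general theory. Section~\ref{sec:duality} proves (a), Section~\ref{sec:bilinear} proves (c) and the lower bound in (b), and Section~\ref{sec:global} proves the upper bound in (b). In Part~2, Section~\ref{sec:sharp} treats sharpness, and Sections~\ref{sec:rank} and~\ref{sec:kakeya} prove Theorems~\ref{rank} and~\ref{det}.

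\part{The general theory}

\section{The duality theorem and its consequences}\label{sec:duality}

Let $\alpha_j>0$ have sum $1$. Let $\cT$ be any map from nonnegative tuples to nonnegative members of $\cM(X)$ such that $\cT(t_1f_1,\dots,t_df_d)=\big(\prod_jt_j^{\alpha_j}\big)\cT(f)$ for all $t_j>0$. Its \textbf{envelope} is the $[0,\infty]$-valued function
\[
\widehat\cT(f)=\esssup\Big\{\sum_k\cT(f^k):\ \sum_kf^k\leq f\Big\},
\]
the essential supremum being taken over all finite families of nonnegative tuples.

\begin{thm}\label{envelope}
For $0\leq C<\infty$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\int\widehat\cT(f)\dd\mu\leq C\prod_j\|f_j\|^{\alpha_j}$ for all $f$.
\item[(ii)] There are positive linear $S_j:\cY_j\to L^1(X)$ with $\|S_j\|\leq C$ such that, for each $f$, $\cT(f)\leq\prod_j(S_jf_j)^{\alpha_j}$ a.e.
\end{enumerate}
\end{thm}

For multilinear operators on finite sets this is in essence the minimax argument of \cite[Section~2]{CT}. We use instead the sandwich method of Mazur and Orlicz \cite{MO}. As in \cite{CHV1}, we then pass from finitely additive measures to functions by the Yosida--Hewitt decomposition \cite{YH}, in the following form. Let $\nu$ be a finite, nonnegative, finitely additive measure on $X$, and put $\nu^c(E)=\inf\sum_i\nu(E_i)$, the infimum being over countable measurable partitions of $E$. Then $\nu^c$ is the largest countably additive measure below $\nu$. Taking common refinements shows that $\nu\mapsto\nu^c$ is additive. Let $D\nu$ be the density of the $\mu$-absolutely continuous part of $\nu^c$. Then $D$ is additive and positively homogeneous, $\int D\nu\dd\mu\leq\nu(X)$, and $D\nu\geq g$ whenever $\nu\geq g\,\mu$.

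\begin{proof}
If (ii) holds, H\"older's inequality for sums gives $\widehat\cT(f)\leq\prod_j(S_jf_j)^{\alpha_j}$, and H\"older's inequality for integrals then gives (i).

Assume (i). Give $\cY=\prod_j\cY_j$ the norm $\|h\|=\sum_j\alpha_j\|h_j\|$, so that $\int\widehat\cT(h)\dd\mu\leq C\|h\|$ for $h\geq0$. On the vector space of measurable maps $F:X\to\cY$ with finitely many values, define
\[
\rho(F)=\inf\Big\{C\|h\|-\sum_k\int_{E_k}\cT(f^k)\dd\mu:\ F(x)+\sum_k\chi_{E_k}(x)f^k\leq h\ \text{ for all }x\Big\}.
\]
Here $h$ and the $f^k$ are nonnegative tuples, the $E_k$ are measurable, and the sum is finite and possibly empty. Since $\cY$ is a lattice, $\rho<+\infty$.

If $F=0$, then on each atom of the algebra generated by the $E_k$ we have $\sum_k\chi_{E_k}\cT(f^k)\leq\widehat\cT(h)$ a.e. Hence $\rho(0)=0$. Concatenating families shows that $\rho$ is subadditive, and so $\rho(F)\geq-\rho(-F)>-\infty$. Also $\rho$ is positively homogeneous. By the Hahn--Banach theorem there is a linear functional $\ell\leq\rho$.

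For a nonnegative tuple $f$ put $\nu_f(E)=\ell(\chi_Ef)$. Taking $h=0$ in the definition of $\rho(-\chi_Ef)$, and $h=f$ in that of $\rho(\chi_Xf)$, we find
\[
\nu_f(E)\geq\int_E\cT(f)\dd\mu,\qquad\nu_f(X)\leq C\|f\|.
\]
Thus $Sf=D\nu_f$ is additive and positively homogeneous in $f$, with $Sf\geq\cT(f)$ and $\int Sf\dd\mu\leq C\|f\|$. It extends to a positive linear map on $\cY$, which we write as $Sf=\sum_j\alpha_jS_jf_j$. Each $S_j$ is positive and has norm at most $C$. By homogeneity,
\[
\cT(f)\leq\sum_j\alpha_jt_jS_jf_j\quad\text{a.e., whenever }\prod_jt_j^{\alpha_j}=1.
\]
Taking the infimum over a countable dense set of such $(t_j)$ gives (ii).
\end{proof}

\subsection{Weighted geometric means of multilinear operators}
Partition $\{1,\dots,d\}$ into nonempty sets $J_1,\dots,J_m$. Let $\theta_i>0$ have sum $1$, and put $\alpha_j=\theta_i/|J_i|$ for $j\in J_i$. Let $T_i$ be a positive multilinear operator from $\prod_{j\in J_i}\cY_j$ to $\cM(X)$, and put
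\[
\cT(f)=\prod_iT_i\big((f_j)_{j\in J_i}\big)^{\theta_i/|J_i|},\qquad\Lambda=\prod_i\Lambda(T_i)^{\theta_i}.
\]
Here $\Lambda(T_i)=1$ if $T_i$ is linear. Otherwise Theorem~\ref{main}(b) will give $\Lambda(T_i)\leq L(|J_i|,r(T_i))$.

\begin{thm}\label{weighted}
Suppose that $\Lambda<\infty$ and that $\|\cT(f)\|_\cX\leq A\prod_j\|f_j\|^{\alpha_j}$ for all $f$. Then for every nonnegative $G\in\cX'$ there are positive linear $S_j:\cY_j\to L^1(X)$ with
\[
G\,\cT(f)\leq\prod_j(S_jf_j)^{\alpha_j}\quad\text{a.e.},\qquad\|S_j\|\leq\Lambda A\|G\|_{\cX'}.
\]
\end{thm}

\begin{proof}
H\"older's inequality, \eqref{Lambda} and positivity give $\widehat\cT\leq\Lambda\cT$. So $G\cT$ satisfies condition (i) of Theorem~\ref{envelope} with $C=\Lambda A\|G\|_{\cX'}$.
\end{proof}

\begin{remark}
To recover \eqref{old}, let all the $T_j$ be linear and saturating. Let $g_j$ be the essential infimum of the quotients $S_jf_j/T_jf_j$, a quotient being $+\infty$ where its denominator vanishes. Saturation makes $g_j$ finite a.e., and $g_jT_jf_j\leq S_jf_j$. Since $g_j$ is the infimum of countably many of the quotients, we have $G\leq\prod_jg_j^{\alpha_j}$ a.e.
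\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Restriction does not increase $\Lambda$. So $T$ satisfies duality with loss $\Lambda(T)$, by the case $m=1$ of Theorem~\ref{weighted}.

Let $0<C<\Lambda(T)$. There are tuples $f^1,\dots,f^n$, with sum $f$, and a set $E$ of finite positive measure on which $T(f)$ is bounded and $\sum_kT(f^k)^{1/d}>C\,T(f)^{1/d}$. Define $R_j:\ell^\infty_n\to\cY_j$ on the standard basis by $R_je_k=f^k_j$. The restriction given by $E$ and the $R_j$ satisfies \eqref{ineq} with $\cX=L^1$ and $A=\int_ET(f)^{1/d}\dd\mu$. If it factorises with constant $A'$, then taking $G=1$ and using the easy half of Theorem~\ref{envelope} gives $A'\geq\int_E\sum_kT(f^k)^{1/d}\dd\mu>CA$.
\end{proof}

\begin{remark}\label{CTrem}
Let $X$ and the $Y_j$ be finite. Then $\Lambda(T)$ is the least constant with which the structural hypothesis of \cite{CT} holds at all strictly positive $f$. Indeed, the hypothesis implies \eqref{Lambda} by H\"older's inequality and continuity. Conversely, apply (a) at each point $x$, with the norms $\|h_j/f_j\|_\infty$. In this sense the hypothesis is necessary.
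\end{remark}

\subsection{Integral operators}
In \cite[Section~8]{CHV1} the factors are required to be kernels. This can be arranged on Lebesgue spaces.

\begin{prop}
Let $\cY_j$ be the simple functions on a $\sigma$-finite space $(Y_j,\nu_j)$, with the $L^{p_j}$ norm, and let $T$ have a measurable kernel $K\geq0$. If \eqref{fact} holds, there are measurable $g_j\geq0$ on $X\times Y_j$ with
\[
G(x)^dK(x,y)\leq\prod_jg_j(x,y_j)\quad\text{a.e.},\qquad\Big\|\int g_j(x,\cdot)\dd\mu(x)\Big\|_{p_j'}\leq\|S_j\|.
\]
\end{prop}

\begin{proof}
Choose sequences of countable partitions of $X$ and of the $Y_j$ into cells of finite measure, each cell splitting into finitely many at the next stage. We may do so in such a way that $GK^{1/d}$ is measurable, up to null sets, for the $\sigma$-algebra generated by all products of cells. On a non-null product $E\times F$ of cells of stage $n$ put
\[
g_{j,n}=\frac1{\mu(E)\nu_j(F)}\int_ES_j\chi_F\dd\mu.
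\]
On each product of initial cells this is a nonnegative martingale, so it converges a.e.\ to some $g_j$. By Jensen's inequality, \eqref{fact} and H\"older's inequality, the average of $GK^{1/d}$ over a product $E\times F_1\times\dots\times F_d$ of cells of stage $n$ is at most the value there of $\prod_jg_{j,n}^{1/d}$. Martingale convergence gives the first assertion. Testing $S_j$ on combinations of the $\chi_F$ gives the second assertion for $g_{j,n}$, and Fatou's lemma gives it for $g_j$.
\end{proof}

\section{Bilinear sections and diagonal blocks}\label{sec:bilinear}

\subsection{Reduction to forms}
By a \textbf{form} we mean a $d$-linear map $P:(\R^n)^d\to\R$ with nonnegative coefficients; this is the case in which $X$ is a point. Given $T$ and nonnegative $f_j^1,\dots,f_j^n\in\cY_j$, let $P_x$ be the form with coefficients $T(f_1^{k_1},\dots,f_d^{k_d})(x)$. Then, for almost every $x$,
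\[
\Lambda(P_x)\leq\Lambda(T),\qquad r(P_x)\leq r(T),\qquad b(P_x)\leq b(T).
\]
Indeed, each of the three quantities for $P_x$ can be computed using vectors with rational entries, and there are only countably many finite families of these.

Conversely, each instance of the three definitions for $T$ involves only finitely many elements of the $\cY_j$. So a bound valid almost everywhere for every such family $(P_x)$ is valid for $T$. It therefore suffices to prove (b) and (c) of Theorem~\ref{main} for forms.

\subsection{Proof that $r\leq\Lambda^d$}
Let $B=P(\cdot,\cdot,h_3,\dots,h_d)$; the other sections are treated in the same way. Given nonnegative $u_k,v_k$ with $Z=\sum_kB(u_k,v_k)^{1/2}>0$, put $t_k=B(u_k,v_k)^{1/2}/Z$. Applying \eqref{Lambda} to the tuples $(u_k,v_k,t_kh_3,\dots,t_kh_d)$ gives
\[
Z^{2/d}\leq\Lambda(P)\,B\Big(\sum u_k,\sum v_k\Big)^{1/d}.
\]
Hence $\Lambda(B)^2\leq\Lambda(P)^d$.

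\subsection{Proof that $\frac23b\leq r$}
Given a diagonal block of size $n$, rescale the $u_k$ so that $M_{kl}=B(u_k,v_l)$ has unit diagonal. Its row sums are less than $3/2$, so there is a matrix $M'\geq M$ with strictly positive entries and all row sums equal to $3/2$. By Perron's theorem there are $a_k>0$ with $\sum_ka_kM'_{kl}=\frac32a_l$. Testing $B$ on the pairs $(a_k^{1/2}u_k,a_k^{-1/2}v_k)$ gives
\[
n^2\leq r\sum_{k,l}M_{kl}\sqrt{a_k/a_l}\leq\frac r2\sum_{k,l}M'_{kl}\Big(1+\frac{a_k}{a_l}\Big)=\frac32\,rn.
\]

\subsection{Proof that $r\leq8b$}
Let $B$ be a section and let $M_{kl}=B(u_k,v_l)$ for nonnegative $u_k,v_k$. In estimating $\Lambda(B)$ we may discard the indices with $M_{kk}=0$. Put $Q_{kl}=M_{kl}/\sum_{l'}M_{kl'}$. By Cauchy--Schwarz,
\[
\Big(\sum_kM_{kk}^{1/2}\Big)^2\leq\tr Q\,\sum_{k,l}M_{kl},
\]
so it is enough to show that $\tr Q\leq8b$. Such traces are closely related to the total sensitivity of Langberg and Schulman \cite{LS}. We use random selection, in the manner of Bourgain and Tzafriri \cite{BT}.

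Form a random set $I$ by including each $k$ independently with probability $Q_{kk}/4$. Conditionally on $k\in I$, the sum $\sum_{l\in I\setminus\{k\}}Q_{kl}/Q_{ll}$ has mean at most $1/4$. It is therefore less than $1/2$ with probability at least $1/2$. So, for some $I$, this happens for at least $(\tr Q)/8$ of the indices $k\in I$. For these indices, the pairs $(u_k,v_k/Q_{kk})$ make up a diagonal block. This proves Theorem~\ref{main}(c).

\section{From two arguments to $d$ arguments}\label{sec:global}

We now prove that $\Lambda\leq L(d,r)$. Given the tuples $f^k$ in \eqref{Lambda}, we discard those which contribute nothing to the left-hand side, and compose with the maps $e_k\mapsto f_j^k$. This does not increase the width. It is therefore enough to prove the following, in which $\one=\sum_ke_k$.

\begin{prop}\label{global}
Let $P$ be a form on $(\R^n)^d$ of width at most $r$, with $m_k=P(e_k,\dots,e_k)>0$ for all $k$. Then
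\[
\sum_km_k^{1/d}\leq L(d,r)\,P(\one,\dots,\one)^{1/d}.
\]
\end{prop}

The proof is a minimum principle on the simplex $\Delta$ of probability vectors in $\R^n$. Define
\[
\Psi(p)=\inf_{\phi_1,\dots,\phi_d\in\R^n}\Big\{\log P(e^{\phi_1},\dots,e^{\phi_d})-\sum_j\langle p,\phi_j\rangle\Big\},\qquad p\in\Delta,
\]
where exponentials are taken coordinatewise. This is the logarithm of a capacity in the sense of Gurvits \cite{Gur}, and the minimisation is that of tensor scaling; see for example \cite{Fr}. We shall show that, at each point other than a vertex, the width bound makes $\Psi$ strongly concave in the direction of some vertex.

For every $k$ we have $\log P(e^{\phi_1},\dots,e^{\phi_d})\geq\log m_k+\sum_j\phi_j(k)$. Averaging in $k$ gives the first of the inequalities
\begin{equation}\label{Psibounds}
\sum_kp_k\log m_k\leq\Psi(p)\leq\log P(\one,\dots,\one),
\end{equation}
and taking $\phi_j=0$ gives the second. So $\Psi$ is bounded, and it is clearly concave. It is also lower semicontinuous. Indeed, given $0<\varepsilon<1$, every $p'\in\Delta$ close enough to $p$ lies in $(1-\varepsilon)p+\varepsilon\Delta$, and hence $\Psi(p')\geq(1-\varepsilon)\Psi(p)+\varepsilon\inf\Psi$.

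\subsection{Preliminaries}

\begin{lem}\label{scaling}
For each $p\in\Delta$ there is a random element $(y_1,\dots,y_d)$ of $\{1,\dots,n\}^d$ such that:
\begin{enumerate}
\item[(i)] the form $\E\prod_ju_j(y_j)$ has width at most $r$;
\item[(ii)] each $y_j$ has law $p$;
\item[(iii)] if $p\pm v\in\Delta$, $\psi\in\R^n$ and $W=\sum_j\psi(y_j)$, then
\[
\Psi(p+v)+\Psi(p-v)-2\Psi(p)\leq\log\E e^{W}+\log\E e^{-W}-2d\langle v,\psi\rangle.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Take a minimising sequence $(\phi^i_1,\dots,\phi^i_d)$ for $\Psi(p)$, and put
\[
P_i(u_1,\dots,u_d)=\frac{P(e^{\phi_1^i}u_1,\dots,e^{\phi^i_d}u_d)}{P(e^{\phi^i_1},\dots,e^{\phi^i_d})}.
\]
The coefficients of $P_i$ are a probability distribution on $\{1,\dots,n\}^d$. Pass to a subsequence along which they converge, and let $(y_j)$ have the limiting law. Each $P_i$ has width at most $r$, and the inequalities expressing this pass to the limit. This is (i).

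Testing $\Psi(p)$ with $\phi^i_j+\psi_j$ and letting $i\to\infty$ gives
\[
0\leq\log\E e^{\sum_j\psi_j(y_j)}-\sum_j\langle p,\psi_j\rangle
\]
for all $\psi_1,\dots,\psi_d$, with equality at the origin. Differentiating there gives (ii).

For (iii), test $\Psi(p\pm v)$ with $\phi^i_j\pm\psi$ and add the two inequalities. The terms $\langle v,\phi_j^i\rangle$ and $\langle p,\psi\rangle$ cancel, and we may let $i\to\infty$.
\end{proof}

Put
\[
c=\min\{r,2(r-1)\},\qquad\gamma(t)=1+(d-1)\min\{1,ct\}.
\]
The next lemma is the only place where the value of the width is used.

\begin{lem}\label{variance}
Suppose that $p$ is not a vertex of $\Delta$, and let $(y_j)$ be as in Lemma~\ref{scaling}. There is an index $k$, with $t=p_k\in(0,1)$, such that $N=\#\{j:y_j=k\}$ satisfies
\[
\Var N\leq d\,t(1-t)\gamma(t).
\]
\end{lem}

\begin{proof}
We claim that, for $i\neq j$ and any partition of the support of $p$ into nonempty sets $E$,
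\begin{equation}\label{trace}
s:=\sum_E\frac{\PP(y_i\in E,\ y_j\in E)}{p(E)}\leq r.
\end{equation}
Consider the section $B(u,v)=\E\,u(y_i)v(y_j)$. Put $u_E=\PP(y_i\in E,\,y_j\in E)^{1/2}\chi_E/p(E)$ and $u=\sum_Eu_E$. Then $\sum_EB(u_E,u_E)^{1/2}=s$, while Cauchy--Schwarz gives $B(u,u)\leq\sum_kp_ku(k)^2=s$. Hence $s\leq\sqrt{rs}$, which is \eqref{trace}.

Let $a_k$ be the average of $\PP(y_i=y_j=k)$ over pairs $i\neq j$. The partition into singletons gives $\sum_ka_k/p_k\leq r\sum_kp_k$, the sums being over the support of $p$. So some $k$ has $t=p_k\in(0,1)$ and $a_k\leq rt^2$. Write $a_k=t^2+t(1-t)\sigma$. Then
\[
(1-t)\sigma\leq(r-1)t,\qquad\sigma\leq1,\qquad\sigma\leq r-1.
\]
The first inequality restates $a_k\leq rt^2$, and the second restates $a_k\leq t$. The third follows from \eqref{trace} for the partition into $\{k\}$ and its complement, since
\[
\frac{a_k}t+\frac{1-2t+a_k}{1-t}=1+\sigma.
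\]
Therefore $\sigma=(1-t)\sigma+t\sigma\leq(r-1)t+t\min\{1,r-1\}=ct$. Finally,
\[
\Var N=d\,t(1-t)+d(d-1)(a_k-t^2)=d\,t(1-t)\big(1+(d-1)\sigma\big).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{global}}
The function
\[
h(t)=\frac dt\Big(1-\frac1{\gamma(t)}\Big)
\]
is nonnegative and extends continuously to $[0,1]$. Fix $\delta>0$ and put
\[
w(t)=-\int_0^t\frac{t-s}{1-s}\,(h(s)+\delta)\dd s.
\]
Then $w$ is continuous, concave and nonpositive on $[0,1]$, and
\[
w(0)=0,\qquad w(1)=-\int_0^1h-\delta,\qquad w''(t)=-\frac{h(t)+\delta}{1-t}\quad(0<t<1).
\]
The function
\[
F(p)=\Psi(p)-\sum_lp_l\log m_l+d\sum_lp_l\log p_l+\sum_lw(p_l)
\]
is lower semicontinuous, so it attains its minimum at some $p\in\Delta$.

Suppose that $p$ is not a vertex. Take $k$, $t$ and $N$ from Lemma~\ref{variance}, and put $v=\varepsilon(e_k-p)$. For small $\varepsilon>0$, the points $p\pm v$ lie in $\Delta$ and have the same support as $p$. We estimate the contribution of each term of $F$ to $F(p+v)+F(p-v)-2F(p)$.

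For $\Psi$ we use Lemma~\ref{scaling}(iii) with $\psi=\varepsilon\tau e_k$, where $\tau=1/(t\gamma(t))$. Then $W=\varepsilon\tau N$, and the contribution is at most
\[
\varepsilon^2\big(\tau^2\Var N-2d\tau(1-t)\big)+o(\varepsilon^2)\leq-\varepsilon^2\,\frac{d(1-t)}{t\gamma(t)}+o(\varepsilon^2).
\]
The second term is linear and contributes nothing. The third contributes
\[
\varepsilon^2d\Big(\frac{(1-t)^2}{t}+\sum_{l\neq k}p_l\Big)+o(\varepsilon^2)=\varepsilon^2\,\frac{d(1-t)}t+o(\varepsilon^2).
\]
In the fourth term the indices $l\neq k$ contribute nonpositively, by concavity, and $l=k$ contributes
\[
\varepsilon^2(1-t)^2w''(t)+o(\varepsilon^2)=-\varepsilon^2(1-t)(h(t)+\delta)+o(\varepsilon^2).
\]
By the definition of $h$, the total is at most $-\varepsilon^2(1-t)\delta+o(\varepsilon^2)$. This is negative for small $\varepsilon$, which contradicts minimality.

So the minimum is attained at a vertex, and there $F\geq w(1)$ by \eqref{Psibounds}. Now let $Z=\sum_km_k^{1/d}$, and evaluate $F$ at the point with coordinates $m_k^{1/d}/Z$. Using \eqref{Psibounds} and $w\leq0$, we get
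\[
w(1)\leq\log P(\one,\dots,\one)-d\log Z.
\]
Letting $\delta\to0$, we conclude that
\[
\frac{Z}{P(\one,\dots,\one)^{1/d}}\leq\exp\Big(\frac1d\int_0^1h\Big)=
\begin{cases}1+(d-1)c,&c\leq1,\\ d\,c^{1-1/d},&c\geq1.\end{cases}
\]
If $c\leq1$, then $1+(d-1)c\leq d\leq d\,r^{1-1/d}$. If $c\geq1$, then $d\,c^{1-1/d}\leq1+(d-1)c$ by the arithmetic-geometric mean inequality. Since $c\leq r$ and $c\leq2(r-1)$, the right-hand side is at most $L(d,r)$ in both cases. This proves the proposition, and with it Theorem~\ref{main}(b). \qed

\part{Sharpness and examples}

\section{Sharpness of the bounds}\label{sec:sharp}

\subsection{The dependence on $d$ and $r$}
We prove the last assertion of Theorem~\ref{main}. It is trivial for $r=1$. Let $\theta>1$ and $\eta=1/\theta$. Let $\xi_1,\dots,\xi_n$ be independent, each with density proportional to $t^{\theta-1}e^{-t}$ on $(0,\infty)$, and put
\[
P(u_1,\dots,u_d)=\E\prod_j\langle u_j,\xi\rangle.
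\]

\begin{lem}
The form $P$ has width at most $r_0=(1+\eta)/(1-\eta)$.
\end{lem}

\begin{proof}
A nonzero section $B$ has, up to a constant factor, the coefficients $\widetilde\E\,\xi_k\xi_l$. Here $\widetilde\E$ refers to the law of $\xi$ weighted by a product of $d-2$ nonnegative linear functionals. This product is log-concave on the positive orthant, and so is each $\xi_l^{\theta-1}e^{-\xi_l}$. Pr\'ekopa's theorem \cite{Pr} states that marginals of log-concave functions are log-concave. So the new density of $\xi_k$ is $t^{\theta-1}\omega(t)$ with $\omega$ log-concave. Also $e^t\omega(t)$ is a polynomial with nonnegative coefficients.

Thus $V=-\omega'/\omega$ is nondecreasing on $(0,\infty)$, and integration by parts gives
\[
\widetilde\E\,\xi_kV(\xi_k)=\theta,\qquad\widetilde\E\,\xi_k^2V(\xi_k)=(\theta+1)\widetilde\E\,\xi_k.
\]
Apply Chebyshev's inequality to the nondecreasing functions $t$ and $V(t)$, with the measure $t^\theta\omega(t)\dd t$. It gives $\theta\,\widetilde\E\,\xi_k^2\leq(\theta+1)(\widetilde\E\,\xi_k)^2$. So the new variance of $\xi_k$ is at most $\eta(\widetilde\E\,\xi_k)^2$, and by Cauchy--Schwarz
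\[
(1-\eta)\,\widetilde\E\,\xi_k\,\widetilde\E\,\xi_l\leq\widetilde\E\,\xi_k\xi_l\leq(1+\eta)\,\widetilde\E\,\xi_k\,\widetilde\E\,\xi_l
\]
for all $k,l$. A product of two positive functionals has $\Lambda=1$. Hence $\Lambda(B)^2\leq r_0$.
\end{proof}

Let $P'$ be the sum of $s$ copies of $P$, acting on disjoint sets of coordinates. Each section of $P'$ is a sum $B_1+\dots+B_s$ of sections of the copies. Subadditivity of the square root and Cauchy--Schwarz give $\Lambda(\sum B_i)^2\leq\sum\Lambda(B_i)^2$. Hence $r(P')\leq sr_0$.

The form $P'$ has $sn$ diagonal coefficients, each equal to $\prod_{k=0}^{d-1}(\theta+k)$. Also $P'(\one,\dots,\one)=s\prod_{k=0}^{d-1}(n\theta+k)$. Therefore
\begin{equation}\label{lower}
\liminf_{n\to\infty}\Lambda(P')\geq s^{1-1/d}\prod_{k=0}^{d-1}(1+k\eta)^{1/d}\geq\frac1e\,s^{1-1/d}\big(1+(d-1)\eta\big).
\end{equation}
The last step uses $1+k\eta\geq\frac{k+1}d(1+(d-1)\eta)$ and $d!\geq(d/e)^d$.

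We may give $r_0$ any value greater than $1$, and then $\eta=(r_0-1)/(r_0+1)$. If $1<r\leq2$, take $s=1$ and $r_0=r$. Then $\eta\geq(r-1)/3$, and the right-hand side of \eqref{lower} is at least $L(d,r)/(6e)$. If $r>2$, take $s=\lfloor r/2\rfloor$ and $r_0=r/s\in[2,4]$. Then $\eta/r_0\geq3/20$, and the right-hand side is at least
\[
\frac{\eta}{e\,r_0}\,d\,r^{1-1/d}\geq\frac3{20e}L(d,r).
\]
In both cases $r(P')\leq r$, and $\Lambda(P')>L(d,r)/20$ for large $n$. This completes the proof of Theorem~\ref{main}.

\subsection{Prescribed Lebesgue exponents}
The proof of Theorem~\ref{main}(a) used $\ell^\infty$ norms. The same loss occurs for other exponents, including the Kakeya exponents $p_j=1$ and $q=d/(d-1)$.

\begin{prop}\label{lebesgue}
Let $P$ be a nonzero form, let $0<C<\Lambda(P)$, and let $1\leq p_j\leq\infty$ and $1\leq q\leq d$. There is an operator $T$ on finite probability spaces with the following properties. Each form $f\mapsto T(f)(x)$ is a restriction of $P$. Inequality \eqref{ineq} holds with $\cY_j=L^{p_j}$, $\cX=L^q$ and some $A>0$. However, $T$ does not factorise with constant $CA$.
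\end{prop}

\begin{proof}
After replacing $P$ by a restriction, we may assume that $\sum_{k=1}^nP(e_k,\dots,e_k)^{1/d}>CA$, where $A=P(\one,\dots,\one)^{1/d}$. Give $Y_j=\mathbb Z/n\mathbb Z$ and $X=(\mathbb Z/n\mathbb Z)^d$ their uniform probability measures, and put
\[
T(f)(x)=P\big(f_1(\cdot+x_1),\dots,f_d(\cdot+x_d)\big).
\]
Then $\int T(f)\dd\mu=A^d\prod_j\|f_j\|_1$. This gives \eqref{ineq}, since $q\leq d$ and $p_j\geq1$. On the other hand, the envelope of $T^{1/d}$ at $(\one,\dots,\one)$ exceeds $CA$ at every $x$. By Theorem~\ref{envelope}, \eqref{fact} fails for $G=1$ and $A'=CA$.
\end{proof}

\section{Kernels of finite rank}\label{sec:rank}

We use Auerbach's determinant argument. Well-conditioned bases are used in a similar way to bound total sensitivities; see \cite{VX}.

\begin{proof}[Proof of Theorem~\ref{rank}]
Fix $x$, which we suppress, and tuples $f^k$ with sum $f$. We may replace each $Y_j$ by the support of $f_j$, and assume that $\Phi$ is not identically zero. For $j\geq2$ let $W_j$ be the span of the functions $y_j\mapsto\Phi(y)$, with the norm $\|w\|=\sum_z|w(z)|f_j(z)$. Let $N\leq N_j$ be its dimension.

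Evaluation at $N$ suitable points gives coordinates on $W_j$. In these coordinates the ratio $|\det(w_1,\dots,w_N)|/\prod_a\|w_a\|$ is bounded over all bases. Choose a basis for which it is within a factor $1+\varepsilon$ of its supremum. If $w=\sum_ac_aw_a$, Cramer's rule gives $|c_a|\,\|w_a\|\leq(1+\varepsilon)\|w\|$. Hence, for all $w\in W_j$,
\[
|w|\leq\|w\|\,g_j,\qquad\text{where}\quad g_j=(1+\varepsilon)\sum_a\frac{|w_a|}{\|w_a\|}\quad\text{and}\quad\langle g_j,f_j\rangle\leq(1+\varepsilon)N_j.
\]
Apply this in the variables $y_d,\dots,y_2$ in turn. We obtain $K(y)\leq\prod_{j=1}^dg_j(y_j)$, where $g_1(y_1)=T(\delta_{y_1},f_2,\dots,f_d)$. By H\"older's inequality,
\[
\sum_kT(f^k)^{1/d}\leq\prod_j\langle g_j,f_j\rangle^{1/d}\leq(1+\varepsilon)(N_2\cdots N_d)^{1/d}\,T(f)^{1/d}.
\]
So $\Lambda(T)\leq(N_2\cdots N_d)^{1/d}$, and Theorem~\ref{main}(a) applies.

For sharpness, let $|Y_j|=N_j$ for $j\geq2$, let $Y_1=Y_2\times\dots\times Y_d$, and let $K$ be the indicator of $y_1=(y_2,\dots,y_d)$. Put $N=|Y_1|$. The $N$ tuples $(\delta_{y_1},\dots,\delta_{y_d})$ with $K(y)=1$ each give the value $1$, and their sum gives the value $N^{d-1}$. Hence $\Lambda\geq N^{1/d}$.
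\end{proof}

\begin{remark}
Theorem~\ref{rank} covers every kernel $|\pi(v_1(x,y_1),\dots,v_d(x,y_d))|^s$, where $\pi$ is a polynomial, the $v_j$ are vector-valued and $s>0$. Take an integer $m\geq s$, and use the polynomial $\pi^m$ with the absolute value $|\cdot|^{s/m}$. The loss depends only on $\pi$ and $s$. The wedge products in the $k_j$-plane Kakeya and multijoints inequalities are of this kind.
\end{remark}

\section{The affine-invariant Kakeya and multijoints inequalities revisited}\label{sec:kakeya}

A symmetric form $P$ satisfies the \textbf{Alexandrov--Fenchel inequality} if
\begin{equation}\label{AF}
P(u,v,h_3,\dots,h_d)^2\geq P(u,u,h_3,\dots,h_d)\,P(v,v,h_3,\dots,h_d)
\end{equation}
for all nonnegative arguments. Given vectors $z_1,\dots,z_n$, the form with coefficients $|\det(z_{k_1},\dots,z_{k_d})|$ has this property in both cases of Theorem~\ref{det}. Over $\R$ it is $d!$ times the mixed volume of the zonotopes $\sum_ku_j(k)[0,z_k]$, and \eqref{AF} is the classical inequality \cite{Sch}. For the trivial absolute value it is zero or a multiple of the polarisation of the basis generating polynomial of a matroid. Br\"and\'en and Huh \cite{BH} prove that these polynomials are Lorentzian, and that polarisations of Lorentzian polynomials satisfy \eqref{AF}.

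\begin{prop}\label{AFprop}
A symmetric form satisfying \eqref{AF} has $\Lambda(P)\leq d/(d!)^{1/d}$.
\end{prop}

The key estimate \eqref{vdW} below is Gurvits's van der Waerden inequality, proved for mixed volumes in \cite{Gur}. We include his inductive argument, in the form we need.

\begin{proof}
Assume that $P\neq0$. By continuity we may work with strictly positive vectors, on which $P>0$. Write $u[k]$ for $k$ copies of $u$. With the other $d-k$ arguments fixed, \eqref{AF} says that $a_i=P(u[k-i],v[i],\dots)$ is a log-concave sequence. So $a_i\geq a_0^{1-i/k}a_k^{i/k}$. By the binomial theorem, $u\mapsto P(u[k],\dots)^{1/k}$ is superadditive, and hence concave. In particular
\[
\Gamma(f)=\inf_{t_1,\dots,t_d>0}\bigg(\frac{P\big((\sum_jt_jf_j)[d]\big)}{t_1\cdots t_d}\bigg)^{1/d}
\]
is superadditive in $f$, being an infimum of superadditive functions. We claim that
\begin{equation}\label{vdW}
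d!\,P(f)\leq\Gamma(f)^d\leq d^d\,P(f).
\end{equation}
The first inequality follows on expanding the numerator. For the second, put
\[
q_k(t_1,\dots,t_k)=P\Big(\Big(\sum_{j\leq k}t_jf_j\Big)[k],f_{k+1},\dots,f_d\Big),
\]
so that $q_1(1)=P(f)$. Suppose that $k\geq2$ and that $t_1=1,t_2,\dots,t_{k-1}$ have been chosen. Put $a=q_k(t_1,\dots,t_{k-1},0)$ and $a'=q_{k-1}(t_1,\dots,t_{k-1})$. As a function of $t_k$, the polynomial $q_k$ has derivative $ka'$ at $0$, and its $k$th root is concave. Hence $q_k\leq a(1+a't_k/a)^k$. The choice $t_k=a/((k-1)a')$ gives
\[
\frac{q_k(t_1,\dots,t_k)}{t_k}\leq\frac{k^k}{(k-1)^{k-1}}\,q_{k-1}(t_1,\dots,t_{k-1}).
\]
Multiplying these inequalities proves \eqref{vdW}. Finally,
\[
(d!)^{1/d}\sum_kP(f^k)^{1/d}\leq\sum_k\Gamma(f^k)\leq\Gamma\Big(\sum_kf^k\Big)\leq d\,P\Big(\sum_kf^k\Big)^{1/d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{det}]
Fix $x$ and finite subsets of the $Y_j$, and list all the corresponding vectors $v_j(x,y_j)$ together as $z_1,\dots,z_n$. On these subsets, $f\mapsto T(f)(x)$ is a restriction of the symmetric form described above. So $\Lambda(T)\leq d/(d!)^{1/d}$, and Theorem~\ref{main}(a) applies.

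For sharpness, let $z_1,\dots,z_d$ be the standard basis, so that $P$ is the permanent. Take $f_j^k=e_{j+k}$, with indices modulo $d$. Each of these $d$ tuples gives the value $1$, and their sum gives the value $d!$. Hence $\Lambda(P)=d/(d!)^{1/d}$. The operator constructed from these tuples in Proposition~\ref{lebesgue} again has a determinant kernel.
\end{proof}

Let $Y_1,\dots,Y_d$ be arbitrary families of tubes in $\R^d$. Let $v_j(x,y_j)$ be the unit direction of the tube $y_j$ if $x\in y_j$, and $0$ otherwise. With $\ell^1$ norms on the $\cY_j$ and $\cX=L^{d/(d-1)}$, \eqref{ineq} is the affine-invariant multilinear Kakeya inequality for these families. Theorem~\ref{det} shows that if it holds with constant $A$, then for every nonnegative $G\in L^d$ there are $g_j\geq0$ with
\[
G(x)^dK(x,y)\leq\prod_jg_j(x,y_j),\qquad\int g_j(x,y_j)\dd x\leq\frac d{(d!)^{1/d}}\,A\,\|G\|_d\quad\text{for all }y_j\in Y_j.
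\]
This answers the question of \cite[Section~11]{CHV1}. Whatever the families and the dimension, the factorisation method can recover the best constant in the inequality to within a factor $e$. The same holds for multijoints of lines over any field.

\begin{remark}
Carbery and Tang \cite{CT} also raise the question whether the diagonal variant of their hypothesis implies the full one. It does not do so with any control of the constants. On $\{1,\dots,n\}\times\{0,1\}$, let $K((a,i),(a',i'))$ be $1$ if $a=a'$ or $i=i'$, and $0$ otherwise. The associated symmetric bilinear form satisfies $P(u,v)\leq\|u\|_1\|v\|_1$ and $\|u\|_1^2\leq2P(u,u)$ for $u,v\geq0$. This is the diagonal hypothesis, with constant $\sqrt2$. But $P$ has a diagonal block of size $n$. By Remark~\ref{CTrem} and Theorem~\ref{main}(c), the full hypothesis requires a constant of at least $\sqrt{2n/3}$.
\end{remark}

\end{document}
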